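# A short proof of the Duprez–Koenig theorem on the minimal control time of the Grushin equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duprez and Koenig determined the minimal null-control time of the Grushin equation for a large class of non-rectangular control regions. We give a short, self-contained proof of both of their bounds. The lower bound for the minimal time comes from cutting off an explicit double-exponential solution. The upper bound comes from one Carleman identity with an explicit weight, valid for all Fourier modes at once. We also give a short proof of the extreme case of the negative result, in which the control misses a whole horizontal strip.

## 1. Introduction

Let $\Omega=(-1,1)\times(0,\pi)$, $L=-\partial_x^2-x^2\partial_y^2$ and $P=\partial_t+L$. Given an open set $\omega\subset\Omega$, consider
$$
Pf=\mathbf 1_\omega h,\qquad f|_{\partial\Omega}=0,\qquad f(0)=f_0. \tag{1}
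$$
This equation is *null-controllable in time* $T>0$ if for every $f_0\in L^2(\Omega)$ some $h\in L^2((0,T)\times\Omega)$ gives $f(T)=0$.

**Theorem** (Duprez–Koenig [DK, Theorems 3.1 and 3.3, Corollary 3.5]).

**(i)** *Let $\gamma:[0,1]\to\overline\Omega$ be a continuous path from $(-1,1)\times\{0\}$ to $(-1,1)\times\{\pi\}$. Suppose that, for some $\varepsilon>0$, $\omega$ contains all points of $\Omega$ at distance less than $\varepsilon$ from the path. Let $a$ be the maximum of $|x|$ on the path. Then (1) is null-controllable in every time $T>a^2/2$.*

**(ii)** *Let $a>0$ and $y_0\in(0,\pi)$. If the segment $(-a,a)\times\{y_0\}$ is disjoint from $\overline\omega$, then (1) is not null-controllable in any time $T<a^2/2$.*

**(iii)** *Let $\omega=\{(x,y)\in\Omega:\gamma_1(y)<x<\gamma_2(y)\}$, where $\gamma_1<\gamma_2$ are continuous functions from $[0,\pi]$ to $(-1,1)$. Put $a=\max_y\max(0,\gamma_1(y),-\gamma_2(y))$. Then (1) is null-controllable if $T>a^2/2$, and is not if $T<a^2/2$.*

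### Previous proofs

Beauchard, Cannarsa and Guglielmi [BCG] discovered that control from a vertical strip away from $x=0$ requires a positive time. Beauchard, Miller and Morancey [BMM] computed this time for two symmetric strips.

The proof of (i) in [DK] starts from the sharp one-sided boundary observability theorem of Beauchard, Dardé and Ervedoza [BDE, Theorem 1.4]. It converts boundary controls into interior controls, using solutions by transposition and two successive cutoffs. It then glues two controlled solutions. Sharp results for a single strip can also be obtained by the moment method [ABM]. For higher dimensions, see [V2] and its account of the Carleman approach of Dardé and Trabut.

The proof of (ii) in [DK] follows Koenig [K]. It uses estimates on the Dirichlet ground state of $-\partial_x^2+\nu^2x^2$ for complex $\nu$, a theorem on holomorphic multipliers acting on polynomials, and Runge's theorem. Dardé, Koenig and Royer [DKR] extended both bounds to more general coefficients with the same set of tools. Vanlaere [V1] localized their obstruction to surfaces by cutoffs. On the whole plane, Lissy [Li] gave a different obstruction using prolate spheroidal functions.

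Boulard, Hayat and Trélat [BHT] recently treated thin collars on analytic almost-Riemannian surfaces. Their lower bound builds approximate solutions from a complex phase, which here is $y+ix^2/2$. It compares them with exact solutions and uses Runge's theorem. Their result does not cover the widths or boundary geometry of the theorem above.

### What is new

The statement is that of [DK]. The contribution is the proof, which uses no result from the works just cited.

- **Lower bound (§3).** For $a\le1$, which is all that (iii) needs, we write down a counterexample in closed form. It is supported in the unobserved rectangle. There is no Fourier expansion, spectral analysis, multiplier theorem or Runge approximation.
- **Upper bound (§4).** One explicit weight handles both sides of $x=0$ and every frequency. We apply the resulting estimate directly to the two pieces of a solution cut along the path. No boundary or strip controllability theorem is needed.
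- **Long segments (§6).** For $a>1$, part (ii) amounts to the main result of [K]. We obtain the complex ground state from a geometric series and Rouché's theorem. One contour rotation then replaces the multiplier theorem and Runge's theorem.

Several underlying ideas are borrowed. The use of holomorphic functions in this problem is due to [K, DK], and comparison with exact solutions also appears in [BHT]. Balancing a Carleman estimate of Fursikov–Imanuvilov type [FI] against dissipation is the strategy of [BCG], made sharp in [BDE] with weights modelled on $x^2/2$. Cutting along the path is dual to the gluing in [DK]. The double exponential is the classical extremal example for the Phragmén–Lindelöf principle in a strip. The summation factor in §6 is Lindelöf's [Ln].

## 2. Preliminaries

We realize $L$ as the Friedrichs extension from $C_c^\infty(\Omega)$, so $e^{-tL}$ is a contraction on $L^2(\Omega)$. The symbol $\|\cdot\|$ denotes the $L^2$ norm in the space variables. By standard duality [C, Theorem 2.44], null-controllability in time $T$ is equivalent to the existence of $C$ such that
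$$
\|u(T)\|^2\le C\int_0^T\!\!\int_\omega|u|^2
\qquad\text{for all }u(t)=e^{-tL}u_0,\ u_0\in L^2(\Omega). \tag{O}
$$
It makes no difference whether $u_0$ is real or complex.

"Smooth" always means smooth up to the boundary. A smooth function vanishing on $\partial\Omega$ belongs to the domain of $L$. With $X=(\partial_x,x\partial_y)$, every smooth $\theta(x,y)$ satisfies
$$
P(\theta u)=\theta Pu-2X\theta\cdot Xu+(L\theta)u. \tag{2}
$$

## 3. The lower bound

**Lemma 1.** *If (O) holds, there is $C$ such that every smooth $v$ on $[0,T]\times\overline\Omega$ that vanishes for $(x,y)\in\partial\Omega\cup\omega$ satisfies*
$$
\|v(T)\|\le C\int_0^T\|Pv(t)\|\,dt .
$$

*Proof.* Call the integral $E$, and let $u(t)=e^{-tL}v(0)$. Duhamel's formula gives $\|u(t)-v(t)\|\le E$ on $[0,T]$. On $\omega$ we have $u=u-v$, so (O) gives $\|u(T)\|\le CE$. Hence $\|v(T)\|\le(C+1)E$. ∎

**Proof of (ii) for $a\le1$.** Put
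$$
\zeta=t+\tfrac12x^2+i(y-y_0).
$$
Every entire function $F$ gives a solution, since
$$
P\big(F(\zeta)\big)=F'-(F'+x^2F'')+x^2F''=0 .
$$

Choose $0<b<b'<a$ with $T<b^2/2$. By compactness, there is $\delta>0$ such that
$$
R=[-b',b']\times[y_0-3\delta,y_0+3\delta]\subset\Omega\setminus\overline\omega .
$$
Let $\chi$ be smooth, supported in $R$, and equal to $1$ on $R_0=[-b,b]\times[y_0-\delta,y_0+\delta]$. With $k=\pi/(2\delta)$ and $N\ge1$, define
$$
G=e^{k(b^2/2-\zeta)},\qquad v_N=\chi\,e^{NG}.
$$
We have
$$
\operatorname{Re}G=e^{k(b^2/2-t-x^2/2)}\cos\big(k(y-y_0)\big).
$$

On $R\setminus R_0$, either $|x|\ge b$ and the exponential is at most $1$, or $\delta\le|y-y_0|\le3\delta$ and the cosine is nonpositive. Thus $\operatorname{Re}G\le1$ there for all $t\in[0,T]$. Since $Pe^{NG}=0$, formula (2) gives
$$
|Pv_N|\le CNe^{N}.
$$

On the other hand, $G(T,0,y_0)=e^{k(b^2/2-T)}>1$. So there is $\mu>1$ with $\operatorname{Re}G(T,\cdot)\ge\mu$ near $(0,y_0)$, and
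$$
\|v_N(T)\|\ge ce^{\mu N}
$$
for some $c>0$. As $N\to\infty$, these two bounds violate the inequality of Lemma 1. Hence (O) fails. ∎

**Remark.** The only property of the domain used here is $R\subset\Omega\setminus\overline\omega$. On $\mathbb R\times(0,\pi)$, the proof therefore works for every $a$. If $\overline\omega$ misses the line $y=y_0$, null-controllability on that domain fails in every time. This gives [DK, Theorem 3.4] as well.

## 4. The upper bound

All functions in this section are real.

**Proposition 2.** *Let $0<b<1$ and $T>b^2/2$. There is $C$ such that*
$$
\|v(T)\|^2\le C\int_0^T t\,\|Pv(t)\|^2\,dt
$$
*for every smooth $v$ on $[0,T]\times\overline\Omega$ that vanishes on $\partial\Omega$ and for $x\ge b$. By reflection, the same holds with $x\le-b$ in place of $x\ge b$.*

*Proof.* Expand $v$ in the functions $\sin ny$. By Parseval's identity, it suffices to consider a smooth function $v(t,x)$ on $[0,T]\times[-1,b]$ with
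$$
v(t,-1)=v(t,b)=v_x(t,b)=0,
$$
and to prove
$$
\|v(T)\|^2\le C\int_0^Tt\,\|g(t)\|^2dt,\qquad g=v_t-v_{xx}+n^2x^2v. \tag{3}
$$
Here and below, constants are independent of $n\ge1$ and of $v$.

*Step 1: the weight.* Choose $\eta>0$ with $b^2/2+2\eta<T$. On $[-1,b]$, set
$$
r=\sqrt{x^2+\eta^2},\qquad p=\frac{x+r}{2},\qquad \Phi(x)=\eta+\int_x^bp(s)\,ds .
$$
The function $p$ is a smoothing of $x_+=\max(x,0)$. It satisfies
$$
0<p\le x_++\frac\eta2,\qquad p'=\frac pr>0,\qquad pp'-x=\frac{(r-x)^2}{4r}>0 .
$$
Consequently,
$$
pp'>x_+,\qquad \eta\le\Phi\le b^2/2+2\eta<T. \tag{4}
$$

*Step 2: the Carleman estimate.* For a constant $K\ge1$ to be chosen, put
$$
\sigma(t)=n+\frac{K}{t(T-t)},\qquad w=e^{-\sigma\Phi}v .
$$
The function $w$ vanishes to infinite order at $t=0$ and $t=T$, and satisfies the same conditions as $v$ at $x=-1$ and $x=b$. Direct differentiation gives $e^{-\sigma\Phi}g=Sw+Aw$, where
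$$
Sw=-w_{xx}+Ww,\qquad Aw=w_t+2\sigma pw_x+\sigma p'w,\qquad W=n^2x^2-\sigma^2p^2+\sigma'\Phi .
$$
Integration by parts over $(0,T)\times(-1,b)$ yields
$$
\begin{aligned}
\iint(-w_{xx})\,Aw&=\int_0^T\sigma p\,w_x^2\Big|_{x=-1}dt+\iint\Big(2\sigma p'w_x^2-\tfrac12\sigma p'''w^2\Big),\\
\iint Ww\,Aw&=-\iint\Big(\tfrac12W_t+\sigma pW_x\Big)w^2 .
\end{aligned}
$$
Both terms containing $w_x^2$ are nonnegative. Therefore $\iint Sw\,Aw\ge\iint Qw^2$, with
$$
Q=2\sigma p\,(\sigma^2pp'-n^2x)+2\sigma\sigma'p^2-\tfrac12\sigma''\Phi-\tfrac12\sigma p''' .
$$
Since $n\le\sigma$, the first term is at least $2\sigma^3p\,(pp'-x_+)$. By (4) and compactness, this is at least $c\sigma^3$, with $c>0$ independent of $K$. Moreover,
$$
\sigma\ge\frac{4K}{T^2},\qquad |\sigma'|\le\frac{T\sigma^2}{K},\qquad |\sigma''|\le\frac{2T^2\sigma^3}{K^2}.
$$
So the other three terms are bounded in absolute value by $C\sigma^3/K$, with $C$ independent of $K$. We can thus fix $K$ so that $Q\ge1$ for every $n$. Then
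$$
\iint w^2\le\iint Sw\,Aw\le\iint(Sw+Aw)^2=\iint e^{-2\sigma\Phi}g^2\le C\iint t\,g^2. \tag{5}
$$
The last step uses $e^{-2\sigma\Phi}\le1/(2\sigma\eta)\le Ct$.

*Step 3: dissipation.* The identity
$$
\int\big(v_x^2+n^2x^2v^2-nv^2\big)dx=\int(v_x+nxv)^2dx\ge0
$$
gives $\frac12\frac d{dt}\|v\|^2+n\|v\|^2\le\|g\|\,\|v\|$. Hence
$$
\|v(T)\|\le e^{-n(T-t)}\|v(t)\|+\int_t^T\|g(s)\|\,ds .
$$
Let $\tau=T-\max\Phi$, which lies in $(0,T)$ by (4). For $t\in[\tau/2,\tau]$ we have $e^{-n(T-t)}\le e^{-n\Phi}\le Ce^{-\sigma\Phi}$. For these $t$, therefore,
$$
\|v(T)\|^2\le C\|w(t)\|^2+C\int_0^Ts\,\|g(s)\|^2ds .
$$
Integrating over $t\in[\tau/2,\tau]$ and using (5) proves (3). ∎

**Proof of (i).** We may assume $\varepsilon<1$. We may also assume $a<1$: otherwise, multiply the abscissa of $\gamma$ by $1-\varepsilon/2$ and halve $\varepsilon$. Choose $b\in(a,1)$ with $b^2/2<T$, and decrease $\varepsilon$ so that $\varepsilon<b-a$. Let $\Gamma$ be the image of $\gamma$, and let $d$ be the distance to $\Gamma$.

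Let $D$ be the component of $\overline\Omega\setminus\Gamma$ containing the strip $\{x<-a\}$. It is relatively open and path-connected. In a closed rectangle, every path from left to right meets every path from bottom to top (see [M]). So $D$ does not meet $\{x>a\}$.

Take a smooth $\chi$ that vanishes near $\Gamma$ and equals $1$ on $\{d\ge\varepsilon/2\}$. Then $\theta=\chi\mathbf 1_D$ is smooth on $\overline\Omega$. It equals $1$ for $x\le-b$, vanishes for $x\ge b$, and is locally constant on $\{d>\varepsilon/2\}$. Take also a smooth $\xi$, supported in $\{d<\varepsilon\}$ and equal to $1$ near $\{d\le\varepsilon/2\}$.

By Sturm–Liouville theory, $L$ has an orthogonal basis of smooth eigenfunctions $\phi_{n,j}(x)\sin ny$. By density, it suffices to prove (O) when $u_0$ is a finite combination of these. Then $u$ is smooth, and (2) gives
$$
|P(\theta u)|=|P((1-\theta)u)|\le C\big(|X(\xi u)|+|\xi u|\big).
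$$
Apply Proposition 2 to $\theta u$ and to $(1-\theta)u$. With integrals over $(0,T)\times\Omega$, we obtain
$$
\|u(T)\|^2\le C\iint t\,\big(|X(\xi u)|^2+\xi^2u^2\big). \tag{6}
$$
Finally, multiplying $Pu=0$ by $t\xi^2u$ and integrating by parts gives
$$
\frac T2\|\xi u(T)\|^2+\iint t\,|X(\xi u)|^2=\iint\Big(\tfrac12\xi^2+t|X\xi|^2\Big)u^2. \tag{7}
$$
Since $\Omega\cap\operatorname{supp}\xi\subset\omega$, (6) and (7) imply (O). ∎

## 5. The minimal time

**Proof of (iii).** Note that $a=\max_y\operatorname{dist}\big(0,[\gamma_1(y),\gamma_2(y)]\big)<1$.

Suppose $T<a^2/2$, and choose $a'\in(0,a)$ with $T<a'^2/2$. By continuity, there is $y_0\in(0,\pi)$ such that $[\gamma_1(y_0),\gamma_2(y_0)]$ misses $(-a',a')$. This closed interval is the slice of $\overline\omega$ at height $y_0$. So the case of (ii) proved in §3 applies.

Suppose $T>a^2/2$. Choose $\eta>0$ with $2\eta<\min(\gamma_2-\gamma_1)$ and $(a+\eta)^2/2<T$. Let $x(y)$ be the point of $[\gamma_1(y)+\eta,\gamma_2(y)-\eta]$ nearest to $0$. This function is continuous, and $|x(y)|\le a+\eta$. The path $y\mapsto(x(y),y)$ is a compact subset of the relatively open set $\{\gamma_1(y)<x<\gamma_2(y)\}$ of $\overline\Omega$. So (i) applies. ∎

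## 6. Segments longer than the domain

It remains to prove (ii) for $a>1$. In this case $\overline\omega$ misses a whole horizontal strip, and we show that (O) fails for every $T$. We cut off in $y$ only, so we need solutions that vanish at $x=\pm1$. The following lemma is a weak form of [K, Theorem 22 and Proposition 25], which we prove directly. Throughout this section, $m=\operatorname{Re}\nu$.

**Lemma 3.** *Let $0<\alpha<\pi/2$. There is $m_0\ge1$ with the following property. For $\nu\in\Sigma=\{|\arg\nu|<\alpha,\ m>m_0\}$ there are a number $\rho(\nu)$ and a smooth even function $\psi_\nu$ on $[-1,1]$, both holomorphic in $\nu$, such that*
$$
-\psi_\nu''+\nu^2x^2\psi_\nu=(\nu+\rho(\nu))\psi_\nu,\qquad\psi_\nu(\pm1)=0,
$$
$$
|\rho(\nu)|\le1,\qquad|\psi_\nu(x)-e^{-\nu x^2/2}|\le e^{-m/4}.
$$

*Proof.* For $\psi=e^{-\nu x^2/2}w$, the differential equation reads $w''-2\nu xw'=-\rho w$. Define
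$$
(Jf)(x)=\int_0^x\!\!\int_0^se^{\nu(s^2-r^2)}f(r)\,dr\,ds .
$$
Then $(Jf)''-2\nu x(Jf)'=f$, and $J$ preserves evenness. Also, $|f|\le e^{mx^2}$ on $[-1,1]$ implies $|Jf|\le\frac12e^{mx^2}$. For $|\rho|\le1$, the series $w=\sum_{j\ge0}(-\rho)^jJ^j1$ therefore defines an even solution. It is holomorphic in $(\nu,\rho)$, and
$$
|w(x)-1|\le|\rho|e^{mx^2},\qquad|w(1)-1+\rho I|\le|\rho|^2e^m, \tag{8}
$$
where
$$
I=(J1)(1)=\int_0^1e^{\nu s^2}\int_0^se^{-\nu r^2}dr\,ds .
$$

We estimate $I$ as $m\to\infty$, noting that $m\le|\nu|\le m/\cos\alpha$. The range $s\le\frac12$ contributes $O(e^{m/4})$. For $s\ge\frac12$, the inner integral is $\frac12\sqrt{\pi/\nu}+O(e^{-m/4})$. One integration by parts gives $\int_{1/2}^1e^{\nu s^2}ds=e^\nu/(2\nu)+O(e^m/m^2)$. Thus
$$
I=\tfrac{\sqrt\pi}{4}\,\nu^{-3/2}e^\nu\big(1+O(1/m)\big).
$$
In particular, $|I|\ge3e^{3m/4}$ on $\Sigma$ if $m_0$ is large.

On the circle $|\rho|=e^{-3m/4}$, (8) now gives $|w(1)+\rho I|\le2<|\rho I|$. By Rouché's theorem, $\rho\mapsto w(1)$ has exactly one zero $\rho(\nu)$ inside this circle, and it is simple. By uniqueness and the implicit function theorem, $\rho(\nu)$ is holomorphic. The first bound in (8) gives the estimate on $\psi_\nu$. ∎

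**Proof of (ii) for $a>1$.** Choose $\delta>0$ such that $[y_0-2\delta,y_0+2\delta]\subset(0,\pi)$ and $\omega$ misses the strip $|y-y_0|\le2\delta$. From now on, measure $y$ from $y_0$.

Choose $\alpha\in(0,\pi/2)$ with $T\cos\alpha\le\frac\delta2\sin\alpha$, and apply Lemma 3. Fix $\nu_0>m_0$ with $\log\nu_0\ge2\alpha\tan\alpha$. For $\kappa>0$, define
$$
U_\kappa(t,x,y)=\int_{\nu_0}^\infty\psi_\nu(x)\,e^{-(\nu+\rho(\nu))t}\,e^{\nu(T+iy)}\,\nu^{-\kappa\nu}\,d\nu .
$$
Since $|\psi_\nu|\le2$ and $\psi_\nu'(0)=0$, the differential equation shows that each $x$-derivative of $\psi_\nu$ grows at most polynomially in $\nu$. So we may differentiate under the integral. Thus $U_\kappa$ is smooth on $[0,T]\times[-1,1]\times\mathbb R$, satisfies $PU_\kappa=0$, and vanishes at $x=\pm1$.

*A uniform bound for $|y|\ge\delta$.* In the sector $\{\nu_0+re^{i\beta}:r\ge0,\ |\beta|\le\alpha\}\subset\Sigma$, we have
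$$
\operatorname{Re}(\nu\log\nu)\ge m(\log m-\alpha\tan\alpha)\ge\tfrac12m\log m .
$$
Hence $\nu^{-\kappa\nu}$ has modulus at most $1$ there, and decays faster than any exponential in $|\nu|$. By Cauchy's theorem, we may rotate the path of integration to $\nu=\nu_0+re^{\pm i\alpha}$, where $\pm$ is the sign of $y$. On this ray, for $|y|\ge\delta$,
$$
\operatorname{Re}\big(\nu(T+iy)\big)=T\nu_0+r(T\cos\alpha-|y|\sin\alpha)\le T\nu_0-\tfrac12r|y|\sin\alpha .
$$
Therefore, uniformly in $\kappa$, $t$ and $x$,
$$
|U_\kappa|+|\partial_yU_\kappa|\le C\int_0^\infty(1+r)\,e^{-\frac12r|y|\sin\alpha}\,dr\le\frac{C}{|y|}\qquad(|y|\ge\delta). \tag{9}
$$

*Blow-up at time $T$.* Lemma 3 gives $\|\psi_\nu\|^2\sim\sqrt{\pi/\nu}$ as $\nu\to+\infty$. By Plancherel's theorem and monotone convergence,
$$
\int_{-1}^1\!\int_{\mathbb R}|U_\kappa(T)|^2\,dy\,dx\ge2\pi e^{-2T}\int_{\nu_0}^\infty\|\psi_\nu\|^2\,\nu^{-2\kappa\nu}\,d\nu\longrightarrow\infty\qquad(\kappa\downarrow0).
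$$
By (9), the contribution of $|y|\ge\delta$ stays bounded.

Take $\chi\in C_c^\infty(-2\delta,2\delta)$ equal to $1$ on $[-\delta,\delta]$, and put $v_\kappa=\chi(y)U_\kappa$. This function vanishes on $\partial\Omega\cup\omega$, and $\|v_\kappa(T)\|\to\infty$. By (2) and (9), $Pv_\kappa$ stays bounded. Lemma 1 shows that (O) fails. This completes the proof of the theorem. ∎
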